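\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Translative Covering Density of Tetrahedra]
{A Short Proof of a Lower Bound on Translative Covering Density of Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Fu and Zhang proved that the translative covering density of a tetrahedron is at least $1+\sqrt{2}/1152$. We give a self-contained proof of a few lines. If every tetrahedron of a translative covering is replaced by its two concentric copies with ratios $9/8$ and $5/8$, then the space is covered twice. Comparing volumes gives the lower bound $512/427>1.199$.
\end{abstract}
\maketitle

\section{Introduction}

Regular tetrahedra do not tile the space, contrary to an assertion of Aristotle (see \cite{Lagarias} for the history). One is therefore led to ask how thinly tetrahedra can cover it. This paper concerns coverings by translates of a single tetrahedron.

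Let $K$ be a convex body in $\mathbb{E}^n$, let $P_\ell=[-\ell,\ell]^n$, and let $X\subset\mathbb{E}^n$ have finitely many points in each bounded set. If $K+X=\mathbb{E}^n$, we call $K+X$ a \emph{translative covering}, with (lower) density
\begin{align}
\theta(K,X)=\liminf_{\ell\to\infty}\frac{|X\cap P_\ell|\vol(K)}{\vol(P_\ell)}.\nonumber
\end{align}
The infimum over all such $X$ is denoted by $\theta^t(K)$, and the infimum over lattices by $\theta^l(K)$. Both are affine invariants of $K$. We write $T_n$ for an $n$-dimensional simplex.

In $\mathbb{E}^2$, the results of I. F\'ary \cite{Fary} in 1950 and J. Januszewski \cite{Januszewski} in 2010 give
\begin{align}
\theta^l(T_2)=\theta^t(T_2)=\frac32.\nonumber
\end{align}

In $\mathbb{E}^3$, F. Xue \cite{Xue} has recently shown that $\theta^l(T_3)=125/63$, but $\theta^t(T_3)$ is unknown. In 2022, Y. Li, M. Fu and Y. Zhang \cite{Li} obtained
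\begin{align}\label{LFZ}
\theta^t(T_3)\geq1+\frac{\sqrt2}{1152}>1+1.227\times10^{-3}.
\end{align}
They confine the neighbours of one tetrahedron to a cube, distinguish two cases by the number of neighbours, and estimate the overlaps at its vertices, edges and faces. In 2024, A. Bezdek \cite{Bezdek} raised the bound to $1.0075$ (we quote this result from \cite{Wang}). As noted in \cite{Wang}, a bound also follows from R. Prosanov's inequality between packing and covering densities \cite{Prosanov} and the volume of the difference body. Its value is about $1.0017$.

In $\mathbb{E}^n$, J. Wang and F. Xue \cite{Wang} proved in 2026 that
\begin{align}
\theta^t(T_n)\geq(n+1)\left(\frac{n}{n+1}\right)^n.\nonumber
\end{align}
For $n=3$ this is $27/16$, the best lower bound known to us. They move a small reflected simplex through the covering, enclose its intersection with each translate in a strip along a facet, bound the total relative width of the strips, and integrate the resulting piecewise linear weight.

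Our aim is a simpler proof of (\ref{LFZ}). The closest earlier work is \cite{Wang}, where averaging over the positions of a reflected simplex already appears. We look only at the four vertices of that simplex, and ask whether one translate contains them all. No strips, weight function or overlap estimates are then needed, and the only volumes that occur are those of homothetic tetrahedra. The resulting constant is larger than that of \cite{Li} and smaller than that of \cite{Wang}.

As in \cite{Li}, let $T$ be the regular tetrahedron with vertices
\begin{align}
\mathbf{v}_1=(1,1,-1),\quad \mathbf{v}_2=(1,-1,1),\quad \mathbf{v}_3=(-1,1,1),\quad \mathbf{v}_4=(-1,-1,-1).\nonumber
\end{align}

\begin{thm}\label{density}
Every covering of $\mathbb{E}^3$ by translates of $T$ has density at least $\frac{512}{427}$. In particular,
\begin{align}
\theta^t(T)\geq\frac{512}{427}>1.199>1+\frac{\sqrt2}{1152}.\nonumber
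\end{align}
\end{thm}

\section{A Geometric Lemma}

We have $\langle\mathbf{v}_i,\mathbf{v}_i\rangle=3$ and $\langle\mathbf{v}_i,\mathbf{v}_j\rangle=-1$ for $i\neq j$. Hence, for $\lambda>0$,
\begin{align}\label{faces}
\lambda T=\{\mathbf{z}:\langle\mathbf{z},\mathbf{v}_i\rangle\geq-\lambda\ \text{ for } i=1,2,3,4\}.
\end{align}
Given $X$, let $N_\lambda(\mathbf{p})$ be the number of $\mathbf{x}\in X$ with $\mathbf{p}\in\lambda T+\mathbf{x}$.

\begin{lem}\label{twice}
If $8T+X=\mathbb{E}^3$, then $N_9(\mathbf{p})+N_5(\mathbf{p})\geq2$ for every $\mathbf{p}\in\mathbb{E}^3$.
\end{lem}

\begin{proof}
For $i=1,2,3,4$, choose $\mathbf{x}_i\in X$ with $\mathbf{p}-\mathbf{v}_i\in8T+\mathbf{x}_i$. Then
\begin{align}
\mathbf{p}\in T+8T+\mathbf{x}_i=9T+\mathbf{x}_i.\nonumber
\end{align}
If two of the $\mathbf{x}_i$ differ, then $N_9(\mathbf{p})\geq2$. If they all equal $\mathbf{x}$, then (\ref{faces}) gives, for every $i$,
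\begin{align}
\langle\mathbf{p}-\mathbf{x},\mathbf{v}_i\rangle=\langle\mathbf{p}-\mathbf{v}_i-\mathbf{x},\mathbf{v}_i\rangle+3\geq-8+3=-5.\nonumber
\end{align}
So $\mathbf{p}$ lies in $5T+\mathbf{x}$ as well as in $9T+\mathbf{x}$.
\end{proof}

\section{The density of translative coverings}

\begin{proof}[\textbf{Proof of Theorem \ref{density}}]
Scaling a covering does not change its density, so we may consider a covering $8T+X$. Since $5T\subset9T\subset P_9$, only the points $\mathbf{x}\in X\cap P_{\ell+9}$ contribute to $N_9$ and $N_5$ on $P_\ell$. Integrating Lemma \ref{twice} over $P_\ell$, we obtain
\begin{align}
2\vol(P_\ell)\leq|X\cap P_{\ell+9}|\,(9^3+5^3)\vol(T).\nonumber
\end{align}
Since $\vol(P_\ell)/\vol(P_{\ell+9})\to1$ as $\ell\to\infty$, it follows that
\[
\theta(8T,X)\geq\frac{2\cdot8^3}{9^3+5^3}=\frac{512}{427}.\qedhere
\]
\end{proof}

\begin{rem}
Lemma \ref{twice} can also be deduced from inequality (4) of \cite{Wang} with $n=3$ and $t=1/8$. Our observation is that this coarser statement has an immediate proof and already yields (\ref{LFZ}). The gain comes from the asymmetry of $T$: the outer copy grows by $1$, while the inner copy shrinks by $3$.
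\end{rem}

\begin{rem}
The argument applies to any convex body $K\subset\mathbb{E}^n$ and any nonempty finite set $A\subset\mathbb{E}^n$. Let $U$ be the union and $I$ the intersection of the bodies $K+\mathbf{a}$, $\mathbf{a}\in A$. If $K+X=\mathbb{E}^n$, then covering the points of $\mathbf{p}-A$ shows that $\mathbf{p}$ lies either in $U+\mathbf{x}$ for two different $\mathbf{x}\in X$, or in both $U+\mathbf{x}$ and $I+\mathbf{x}$ for one $\mathbf{x}\in X$. Integrating as above gives
\begin{align}
\theta^t(K)\geq\frac{2\vol(K)}{\vol(U)+\vol(I)}.\nonumber
\end{align}
\end{rem}

\end{document}
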